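\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[totalwidth=14cm,totalheight=20cm,hmarginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hit}{\mathrm{Hit}_3(\Sigma)}
\newcommand{\HS}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The Rungi--Tamburelli and Goldman forms]{A moving-frame comparison of
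the Rungi--Tamburelli and Goldman forms on the $\SL(3,\R)$-Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Tamburelli's theorem that the Rungi--Tamburelli form
$\omega_f$ on the $\SL(3,\R)$-Hitchin component is Goldman's symplectic form,
so that it is non-degenerate and defines the pseudo-K\"ahler structure of
Collier--Toulisse--Wentworth. In an orthonormal frame of the Blaschke metric
the two integrands differ by a wedge product of closed $1$-forms, and the
symplectic reduction removes this term.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The $\SL(3,\R)$-Hitchin component of a closed surface carries Goldman's
symplectic form $\omega_G$ \cite{Gol} and the complex structure $I$ of
Labourie and Loftin \cite{Lab,Lof}. El Emam--Sagman showed that the two form a
pseudo-K\"ahler structure \cite{ES1,ES2}. Collier--Toulisse--Wentworth
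\cite{CTW} obtained this structure from a moduli space of Higgs bundles on a
varying Riemann surface; see \cite{AGGT} for a related construction.

\medskip
\noindent Before these works, Rungi--Tamburelli \cite{RT} had used symplectic
reduction to produce a closed $2$-form $\omega_f$ compatible with $I$, which
they could show to be non-degenerate near the Fuchsian locus. Tamburelli
\cite{Tam} then proved that $\omega_f=\omega_G$. His argument compares the two
forms on the Fuchsian locus, computes the Hamiltonian of the circle action for
each of them, and concludes with a uniqueness lemma for closed $(1,1)$-forms on
a vector bundle. To apply that lemma to $\omega_G$ he needs the theorem of
El Emam--Sagman.

\medskip
\noindent Here we compare the two integrands directly, at an arbitrary point.
Beyond the definitions of the two forms, the proof that $\omega_f=\omega_G$
uses linear algebra, Cartan's formula and Stokes' theorem. It does not use the
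Fuchsian locus, the circle action, the closedness of either form, or the
compatibility of $\omega_G$ with $I$. The theorem of El Emam--Sagman for
$\SL(3,\R)$ therefore becomes a corollary (Remark~\ref{rem:ES}).

\medskip
\noindent Several ingredients come from earlier work. The closed formula for
$f$ in Lemma~\ref{lem:f} was found in \cite[Lemma~2.1]{Tam}; we derive it by a
substitution. Splitting the Atiyah--Bott form into the contributions of a
metric connection and of a self-adjoint $1$-form is standard since
\cite{Hit}. The use of a circle connection with prescribed curvature to handle
area-preserving diffeomorphisms that are not Hamiltonian goes back to Donaldson
\cite{Don}. Reductions of this kind were related to Goldman's form in
\cite{Tra} for almost-Fuchsian manifolds and in \cite{MST} for anti-de Sitter
manifolds. Our contribution is the identity of Proposition~\ref{prop:main}
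and the proof that results from it.

\subsection{Statement and conventions}

Our normalizations are those of \cite{RT,Tam}. The surface $\Sigma$ is closed
and oriented, of genus at least $2$, and $\rho$ is an area form of total area
$-2\pi\chi(\Sigma)$. Two functions $F$ and $f$ of $t\geq0$ are defined by
\begin{equation}\label{eq:Ff}
 1-e^{-F(t)}=2t\,e^{-3F(t)},
 \qquad
 f(t)=-t^{1/3}\int_0^t s^{-1/3}F'(s)\,\dd s ;
\end{equation}
$F$ is smooth and $F(0)=0$. To a positively oriented complex structure $J$ and
a cubic differential $q$ on $(\Sigma,J)$ we associate
\[
 g=\rho(\cdot,J\cdot),\qquad A=g^{-1}\Ree q,\qquad
 t=\tfrac12\norm q_g^2,\qquad h=e^{F(t)}g .
\]
From now on $F,F',f,f'$ are evaluated at this function $t$. Let $\HS$ be the
space of pairs $(J,q)$ such that $q$ is holomorphic and the curvature of $h$
satisfies Wang's equation
\begin{equation}\label{eq:Wang}
 \kappa_h=-1+\norm q_h^2 .
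\end{equation}
Such a pair determines an equivariant hyperbolic affine sphere with Blaschke
metric $h$ and Pick differential $q/\sqrt2$. Its structure equations give the
flat connection
\begin{equation}\label{eq:D}
 D_U(Z,\lambda)=\Bigl(\nabla^h_UZ+\tfrac1{\sqrt2}e^{-F}A(U)Z+\lambda U,\;
 \dd\lambda(U)+h(U,Z)\Bigr)
\end{equation}
on $T\Sigma\oplus\R$. The holonomy of $D$ defines a map $p:\HS\to\Hit$ onto
the Hitchin component \cite{Lab,Lof,RT}.

\medskip
\noindent\emph{Goldman's form.} We normalize $\omega_G$ by the trace pairing
on $\mathfrak{sl}(3,\R)$. If two tangent vectors are represented by variations
$\dot D,\dot D'$ of a flat connection on a fixed $\SL(3,\R)$-bundle, then
\cite{AB,Gol}
\begin{equation}\label{eq:Goldman}
 \omega_G([\dot D],[\dot D'])=\int_\Sigma\tr(\dot D\wedge\dot D').
\end{equation}

\medskip
\noindent\emph{The Rungi--Tamburelli form.} For a tangent vector
$Y=(\dot J,\dot q)$ to $\HS$, split the endomorphism-valued $1$-form
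$\dot A:=g^{-1}\Ree\dot q$ into its trace-free part $\dot A_0$ and its scalar
part $\dot A_{\mathrm{tr}}$. Primes on variations refer to a second tangent
vector $Y'$. Put
\begin{equation}\label{eq:Omega}
 \Omega(Y,Y')=\int_\Sigma\Bigl((f-1)\ip{\dot J}{J\dot J'}
 -\frac{f'}{12}\ip{\dot A_{\mathrm{tr}}}{*\dot A'_{\mathrm{tr}}}
 -\frac{f'}6\ip{\dot A_0}{\dot A'_0J}\Bigr)\rho .
\end{equation}
Here $\ip ST=\frac12\tr(ST)$ for endomorphisms. For endomorphism-valued
$1$-forms, $\ip\alpha{\alpha'}=\sum_j\tr(\alpha(e_j)\alpha'(e_j))$ with
$(e_1,e_2)$ a $g$-orthonormal frame, $(*\alpha)(U)=-\alpha(JU)$ is the Hodge
star, and $(\alpha J)(U)=\alpha(U)J$.

A vector field $X$ on $\Sigma$ is symplectic if $\iota_X\rho$ is closed. Its
flow $\varphi_s$ then acts on $\HS$ by pull-back and does not change the
holonomy. Thus the velocity $Y_X$ of $\varphi_s^*(J,q)$ at $s=0$ satisfies
$p_*Y_X=0$. The form $\omega_f$ is the reduction of $\Omega$ by this action:
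tangent vectors to $\Hit$ are lifted to vectors $Y$ with
\begin{equation}\label{eq:horizontal}
 \Omega(Y_X,Y)=0\qquad\text{for every symplectic vector field }X,
\end{equation}
and on these lifts
\begin{equation}\label{eq:omegaf}
 \omega_f(p_*Y,p_*Y')=\Omega(Y,Y').
\end{equation}
More precisely, \cite[Theorems F--H and the discussion around them]{RT} takes
the lifts in a complex subspace $V_{(J,A)}$, which is orthogonal for the
pseudo-metric associated with $\Omega$ to all $Y_X$ with $\iota_X\rho$ exact or
harmonic. Since the subspace is complex, it is also $\Omega$-orthogonal to
them, and by Hodge decomposition this is \eqref{eq:horizontal}. We use no other
property of the lifts.

\begin{theorem}[Tamburelli \cite{Tam}]\label{thm:main}
We have $\omega_f=\omega_G$ on all of $\Hit$. In particular $\omega_f$ is
everywhere non-degenerate, and $(\omega_f,I)$ is the pseudo-K\"ahler structure
of Collier--Toulisse--Wentworth, once their invariant bilinear form is scaled
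to be the trace pairing.
\end{theorem}

The proof rests on the geometric meaning of $F$. Since
$\norm q_h^2=2te^{-3F}$, equations \eqref{eq:Ff} and \eqref{eq:Wang} give
$\kappa_h=-e^{-F}$, that is,
\begin{equation}\label{eq:curvature}
 \kappa_h\,\mathrm{vol}_h=-\rho .
\end{equation}
So the curvature form of the Blaschke metric is the same at all points of
$\HS$, and the variation of its connection form is closed.

\section{The form $\Omega$ in a moving frame}

\begin{lemma}\label{lem:f}
We have $f=-3te^{-2F}$. Consequently
\begin{equation}\label{eq:f-identities}
 1-f=e^F+te^{-2F},\qquad f'=-3e^{-2F}(1-2tF').
\end{equation}
\end{lemma}

\begin{proof}
Let $v=1-e^{-F}=2te^{-3F}$. Then $v(0)=0$ and $v'=e^{-F}F'$, so
$t^{-1/3}F'=2^{1/3}v^{-1/3}v'$ for $t>0$. Integrating,
$f=-\frac32(2t)^{1/3}v^{2/3}=-3te^{-2F}$. The first identity follows from
$e^F=1+2te^{-2F}$, and the second by differentiation.
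\end{proof}

Fix $(J,q)\in\HS$. Choose a local $g$-orthonormal frame $e_1$, $e_2=Je_1$, and
let $\theta$ be the $(1,0)$-form with $\theta(e_1)=1$, so that
$\rho=\frac i2\theta\wedge\bar\theta$. Write $q=Q\theta^3$; then $|Q|^2=2t$.
For complex $1$-forms $\xi=x\theta+y\bar\theta$ and
$\xi'=x'\theta+y'\bar\theta$ we have
\begin{align}
 \textstyle\sum_j\xi(e_j)\overline{\xi'(e_j)}&=2(x\bar x'+y\bar y'),
 \label{eq:scalar}\\
 \Ree(\xi\wedge\bar\xi')&=2\Imm(x\bar x'-y\bar y')\,\rho .
 \label{eq:wedge}
\end{align}
For $z\in\C$ define an endomorphism $\sigma(z)$ by
$g(\sigma(z)V,W)=\Ree(z\,\theta(V)\theta(W))$. Then $A=\sigma(Q\theta)$, and
\begin{equation}\label{eq:sigma}
\begin{gathered}
 \sigma(z)=\begin{pmatrix}\Ree z&-\Imm z\\-\Imm z&-\Ree z\end{pmatrix},\\
 \sigma(z)J=\sigma(iz),\qquad \tr(\sigma(z)\sigma(w))=2\Ree(z\bar w).
\end{gathered}
\end{equation}

Let $(J_s,q_s)$ be a path through $(J,q)$ with velocity $Y$. Only first
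derivatives at $s=0$ will matter, so it is enough that the path lies in $\HS$
to first order. If $\mu_s$ is the Beltrami coefficient of $J_s$ with respect to
$\theta$, then
\[
 \theta_s=\frac{\theta+\mu_s\bar\theta}{\sqrt{1-|\mu_s|^2}}
\]
is of type $(1,0)$ for $J_s$ and satisfies
$\frac i2\theta_s\wedge\bar\theta_s=\rho$. Hence it is a unitary coframe for
$g_s=\rho(\cdot,J_s\cdot)$. Replacing $\theta$ by $e^{i\gamma}\theta$ replaces
$\mu_s$ by $e^{2i\gamma}\mu_s$ and $\theta_s$ by $e^{i\gamma}\theta_s$. In
other words, \emph{the transition functions of these coframes do not depend on
$s$}.

Write $q_s=Q_s\theta_s^3$, and let $\mu$ and $\nu$ be the derivatives of
$\mu_s$ and $Q_s$ at $s=0$. Then
\begin{equation}\label{eq:variations}
 \dot\theta=\mu\bar\theta,\qquad \dot Q=\nu,\qquad \dot t=\Ree(\nu\bar Q).
\end{equation}
For two tangent vectors $Y,Y'$ we set
\[
 m=\Imm(\mu\bar\mu'),\qquad n=\Imm(\nu\bar\nu').
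\]
These functions do not depend on the choice of $\theta$.

\begin{lemma}\label{lem:Omega}
For all tangent vectors $Y,Y'$ to $\HS$ at $(J,q)$,
\[
 \Omega(Y,Y')=\int_\Sigma\bigl(4(f-1)\,m-\tfrac23f'\,n\bigr)\rho .
\]
\end{lemma}

\begin{proof}
Differentiating $\theta_s\circ J_s=i\theta_s$ gives
$\theta\circ\dot J=2i\mu\bar\theta$. So $\dot JJ\dot J'$ is complex
multiplication by $-4i\mu\bar\mu'$, and
\[
 \ip{\dot J}{J\dot J'}=4m .
\]
Differentiating $q_s=Q_s\theta_s^3$, and using
$\theta\otimes\bar\theta+\bar\theta\otimes\theta=2g$, gives
\[
 \dot q(U,V,W)=(\nu\theta+Q\mu\bar\theta)(U)\,\theta(V)\theta(W)
 +2Q\mu\,\theta(U)\,g(V,W).
\]
Therefore $\dot A_0=\sigma(\nu\theta+Q\mu\bar\theta)$ and
$\dot A_{\mathrm{tr}}=2\Ree(Q\mu\theta)\,\Id$. By \eqref{eq:scalar},
\eqref{eq:sigma} and $*\theta=-i\theta$,
\[
 \ip{\dot A_0}{\dot A_0'J}=4n+8tm,\qquad
 \ip{\dot A_{\mathrm{tr}}}{*\dot A'_{\mathrm{tr}}}
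 =8|Q|^2\Ree(i\mu\bar\mu')=-16tm .
\]
When these are substituted in \eqref{eq:Omega}, the two terms in $f'tm$ cancel.
\end{proof}

\section{The form $\omega_G$ in a moving frame}

Let $a$ be the Levi-Civita connection form of $h$ in the orthonormal frame
$\varepsilon_j=e^{-F/2}e_j$, so that
$\nabla^h\varepsilon_1=a\otimes\varepsilon_2$. By \eqref{eq:curvature},
\begin{equation}\label{eq:da}
 \dd a=-\kappa_h\,\mathrm{vol}_h=\rho .
\end{equation}
Along a path with velocity $Y$, the coframes $\theta_s$ give connection forms
$a_s$ in the same way. We write $a_Y=\dot a$. Replacing $\theta$ by
$e^{i\gamma}\theta$ changes every $a_s$ by the same form $-\dd\gamma$, so $a_Y$
is a globally defined $1$-form on $\Sigma$. It is closed, by \eqref{eq:da}.

\begin{proposition}\label{prop:main}
For all tangent vectors $Y,Y'$ to $\HS$ at $(J,q)$,
\begin{equation}\label{eq:main}
 \Omega(Y,Y')=\omega_G(p_*Y,p_*Y')+2\int_\Sigma a_Y\wedge a_{Y'} .
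\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=e^{F/2}\theta$ and $\beta=\frac1{\sqrt2}e^{-F}Q\theta$. In the frame
$(\varepsilon_1,\varepsilon_2,1)$ of $T\Sigma\oplus\R$, the connection
\eqref{eq:D} is $\dd+M$, where
\[
 M=\begin{pmatrix}
 \Ree\beta&-\Imm\beta-a&\Ree\eta\\
 -\Imm\beta+a&-\Ree\beta&\Imm\eta\\
 \Ree\eta&\Imm\eta&0
 \end{pmatrix}.
\]
Along a path the transition functions are independent of $s$. Hence the
matrices $M_s$ define connections on one fixed $\SL(3,\R)$-bundle, isomorphic
to the connections $D_s$, and \eqref{eq:Goldman} gives
$\omega_G(p_*Y,p_*Y')=\int_\Sigma\tr(\dot M\wedge\dot M')$. Multiplying the
matrices,
\begin{equation}\label{eq:trace}
 \tr(\dot M\wedge\dot M')=-2\,a_Y\wedge a_{Y'}
 +2\Ree\bigl(\dot\eta\wedge\overline{\dot\eta'}\bigr)
 +2\Ree\bigl(\dot\beta\wedge\overline{\dot\beta'}\bigr).
\end{equation}
By \eqref{eq:variations} we have $\dot F=F'\Ree(\nu\bar Q)$, which is real, and
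\[
 \dot\eta=e^{F/2}\bigl(\tfrac12\dot F\theta+\mu\bar\theta\bigr),\qquad
 \dot\beta=\tfrac1{\sqrt2}e^{-F}\bigl((\nu-\dot FQ)\theta+Q\mu\bar\theta\bigr).
\]
The real-linear map $\nu\mapsto\nu-F'\Ree(\nu\bar Q)Q$ of $\C$ fixes $iQ$ and
multiplies $Q$ by $1-2tF'$; where $Q=0$ it is the identity. In both cases its
determinant is $1-2tF'$, so it multiplies the alternating form
$n=\Imm(\nu\bar\nu')$ by this factor. Formula \eqref{eq:wedge} now yields
\begin{align*}
 2\Ree\bigl(\dot\eta\wedge\overline{\dot\eta'}\bigr)&=-4e^Fm\,\rho,\\
 2\Ree\bigl(\dot\beta\wedge\overline{\dot\beta'}\bigr)
 &=\bigl(2e^{-2F}(1-2tF')\,n-4te^{-2F}m\bigr)\rho .
\end{align*}
By \eqref{eq:f-identities} the sum of these two forms is
$\bigl(4(f-1)m-\frac23f'n\bigr)\rho$, which is the integrand of
Lemma~\ref{lem:Omega}. Integrating \eqref{eq:trace} proves \eqref{eq:main}.
\end{proof}

\section{A lemma on symplectic vector fields}

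It remains to compute the last term of \eqref{eq:main} in the directions of
the orbits.

\begin{lemma}\label{lem:orbit}
If $X$ is a symplectic vector field, then $a_{Y_X}-\iota_X\rho$ is exact.
\end{lemma}

\begin{proof}
Let $(J_s,q_s)=\varphi_s^*(J,q)$, where $\varphi_s$ is the flow of $X$. Since
$\varphi_s$ preserves $\rho$, we have $g_s=\varphi_s^*g$ and
$h_s=\varphi_s^*h$. Both $\theta_s$ and $\varphi_s^*\theta$ are unitary
coframes for $g_s$. So locally, for small $s$, we can write
$\theta_s=e^{i\psi_s}\varphi_s^*\theta$ with $\psi_s$ real and $\psi_0=0$. Then
$a_s=\varphi_s^*a-\dd\psi_s$, and Cartan's formula together with \eqref{eq:da}
gives
\[
 a_{Y_X}=\iota_X\rho+\dd\bigl(a(X)-\dot\psi\bigr).
\]
If $\theta$ is replaced by $e^{i\gamma}\theta$, then $a$ becomes $a-\dd\gamma$
and $\psi_s$ becomes $\psi_s+\gamma-\gamma\circ\varphi_s$. Thus $a(X)$ and
$\dot\psi$ both change by $-\dd\gamma(X)$, and their difference is a globally
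defined function.
\end{proof}

\section{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y,Y'$ be lifts of two tangent vectors to $\Hit$ satisfying
\eqref{eq:horizontal}. Since $a_Y$ is closed, the vector field $X$ defined by
$\iota_X\rho=a_Y$ is symplectic. Apply Proposition~\ref{prop:main} to $Y_X$ and
$Y'$. As $p_*Y_X=0$, we get
\[
 0=\Omega(Y_X,Y')=2\int_\Sigma a_{Y_X}\wedge a_{Y'}
 =2\int_\Sigma a_Y\wedge a_{Y'} ,
\]
where the last equality follows from Lemma~\ref{lem:orbit} and Stokes' theorem,
because $a_{Y'}$ is closed. Applied to $Y$ and $Y'$,
Proposition~\ref{prop:main} therefore reads
$\Omega(Y,Y')=\omega_G(p_*Y,p_*Y')$. By \eqref{eq:omegaf}, this says that
$\omega_f=\omega_G$. Non-degeneracy follows from that of $\omega_G$ \cite{Gol}.

For the last assertion, recall how the structure of \cite[Theorem~H]{CTW} is
defined. The Hitchin component is identified with the complex submanifold of
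the joint moduli space formed by its Higgs bundles with vanishing Hopf
differential, and the symplectic form is the Atiyah--Bott--Goldman form. For
the trace pairing this form is $\omega_G=\omega_f$. The map sending such a
Higgs bundle $(E,\Phi)$ to its Riemann surface and the cubic differential
$\tr\Phi^3$ is holomorphic, and up to a constant factor in the fibres it is the
Labourie--Loftin bijection \cite{Lab}. So the complex structure is $I$, and
the two pseudo-K\"ahler structures are equal.
\end{proof}

\begin{remark}
The argument also shows directly that the reduction \eqref{eq:omegaf} is well
defined. Given any $Y$, choose $X$ with $\iota_X\rho=a_Y$. Then $a_{Y-Y_X}$ is
exact, so by \eqref{eq:main} the vector $Y-Y_X$ is a lift of $p_*Y$ satisfying
\eqref{eq:horizontal}; and we have just seen that all such lifts give the same
value. Some condition on the lifts is necessary, since
$\Omega(Y_X,Y_{X'})=2\int_\Sigma\iota_X\rho\wedge\iota_{X'}\rho$ is twice the
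intersection form of $H^1(\Sigma,\R)$.
\end{remark}

\begin{remark}\label{rem:ES}
By \cite[Theorem~A]{RT}, the form $\omega_f$ is compatible with $I$, and the
associated metric has signature $(-3\chi(\Sigma),-5\chi(\Sigma))$ near the
Fuchsian locus. Our proof of $\omega_f=\omega_G$ relies on none of
\cite{ES1,ES2,CTW}. As $\Hit$ is connected, we recover
\cite[Theorem~1.1]{ES1}: the pair $(\omega_G,I)$ is a pseudo-K\"ahler structure
of that signature on the whole Hitchin component.
\end{remark}

\begin{thebibliography}{AGGT}

\bibitem[AGGT]{AGGT}
L.~\'Alvarez-C\'onsul, M.~Garcia-Fernandez, O.~Garc\'ia-Prada and S.~Trautwein,
\emph{Universal Hitchin moduli spaces}, arXiv:2512.07553.

\bibitem[AB]{AB}
M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann
surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem[CTW]{CTW}
B.~Collier, J.~Toulisse and R.~Wentworth, \emph{Higgs bundles, isomonodromic
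leaves and minimal surfaces}, arXiv:2512.07152.

\bibitem[Don]{Don}
S.~K.~Donaldson, \emph{Moment maps in differential geometry}, Surveys in
Differential Geometry VIII, International Press, 2003, 171--189.

\bibitem[ES1]{ES1}
C.~El Emam and N.~Sagman, \emph{Compatibility of Goldman's symplectic form with
the complex structure on the $\SL(3,\R)$ Hitchin component}, arXiv:2411.02350.

\bibitem[ES2]{ES2}
C.~El Emam and N.~Sagman, \emph{Complex harmonic maps and rank 2 higher
Teichm\"uller theory}, arXiv:2506.11746.

\bibitem[Gol]{Gol}
W.~M.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces},
Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Hit]{Hit}
N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc.
London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem[Lab]{Lab}
F.~Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic
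differentials}, Pure Appl. Math. Q. \textbf{3} (2007), 1057--1099.

\bibitem[Lof]{Lof}
J.~Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J.
Math. \textbf{123} (2001), 255--274.

\bibitem[MST]{MST}
F.~Mazzoli, A.~Seppi and A.~Tamburelli, \emph{Para-hyperK\"ahler geometry of
the deformation space of maximal globally hyperbolic anti-de Sitter
three-manifolds}, arXiv:2107.10363.

\bibitem[RT]{RT}
N.~Rungi and A.~Tamburelli, \emph{Pseudo-K\"ahler structure on the
$\SL(3,\R)$-Hitchin component and Goldman symplectic form}, arXiv:2306.02699.
Theorem labels refer to the arXiv version.

\bibitem[Tam]{Tam}
A.~Tamburelli, \emph{Global comparison of pseudo-K\"ahler structures on the
$\SL(3,\R)$-Hitchin component}, arXiv:2607.20334.

\bibitem[Tra]{Tra}
S.~Trautwein, \emph{The hyperk\"ahler metric on the almost-Fuchsian moduli
space}, EMS Surv. Math. Sci. \textbf{6} (2019), 83--131.

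\end{thebibliography}

\end{document}
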